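\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpartir}
\usepackage{stmaryrd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Subtype}{\mathsf{Subtype}}
\newcommand{\Asm}{\mathsf{Asm}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\inh}{\mathsf{inh}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\query}{\mathsf{query}}
\newcommand{\Track}{\mathsf{Track}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ar}{\mathsf{ar}}
\newcommand{\Flat}{\mathsf{Flat}}
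\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\hyp}{\mathsf{hyp}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\is}{\mathsf{is}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ToS}{\mathsf{ToS}}
\newcommand{\syn}{\mathsf{syn}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\lVert #1\rVert}

\title{Large and Infinitary Quotient Inductive-Inductive Types Are Conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Infinitary quotient inductive-inductive types (QIITs) do work which otherwise
seems to require the axiom of choice, and some of them cannot be constructed
even in ZF. We show that they can nevertheless be eliminated from proofs. Our
base theory is extensional type theory with cumulative universes, W-types,
quotients, and propositions which may be predicative or impredicative. We extend
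it with all large and infinitary QIITs, including recursive equations and large
elimination, and prove that the extension is conservative for all universe-free
statements. Such statements may mention arbitrary families of types, functions
of any order, W-types, quotients and, in the impredicative case, power sets. The
proof is a syntactic translation which uses no choice principle. Types are
translated to assemblies whose realizers can consult an oracle for elements of
small inhabited types. Realizers make it possible to build QIITs as quotients of
trees, and the oracle ensures that ordinary quotients keep their meaning.
\end{abstract}

\section{Introduction}

The subject of this paper is the reduction of quotient inductive-inductive types
(QIITs) to basic type formers. The difficulty is already visible for unordered
countably branching trees.
\begin{alignat*}{2}
 & \mathit{T}    &&: \Set\\
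 & \mathit{leaf} &&: T\\
 & \mathit{node} &&: (\mathbb{N}\ra T)\ra T\\
 & \mathit{perm} &&: (\pi : \mathbb{N}\simeq\mathbb{N})\ra
                     \mathit{node}\,f = \mathit{node}\,(f\circ\pi)
\end{alignat*}
If we define $T$ as a quotient of ordered trees, then defining $\mathit{node}$
appears to require countably many choices of representatives. Declaring $T$ as a
QIIT avoids these choices. The same device gives choice-free definitions of the
real numbers \cite{hottbook} and of the partiality monad \cite{partiality}.

Kov\'acs and Kaposi \cite{kk} give a general theory of such types. They reduce
all of them to the syntax of their theory of signatures, whose existence they
assume, and they list reducibility to a few basic type formers among their
goals. There is a known obstruction. Relative to large cardinals, some
infinitary equational theories have no initial algebra in a model of ZF
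\cite{blass}, so no construction which can be carried out in ZF yields all QIITs
\cite[Section 9]{ls}.

This leaves the question of what one is committed to by assuming QIITs. Suppose
that a theorem of analysis or algebra does not mention QIITs, but its proof uses
them. Does the theorem depend on a fragment of choice hidden in the QIITs? We
show that, in the setting of \cite{kk} enriched with the basic type formers, it
does not. Let $\T$ be extensional type theory with W-types, quotients and
propositions, and let $\T^+$ be its extension with QIITs. We prove the
following.

\begin{enumerate}
\item \textbf{Elimination.} There is a syntactic model of $\T^+$ in $\T$
  (Theorem \ref{thm:model}). It validates the assumption of \cite{kk}, and hence
  all large and infinitary QIITs. Universe levels are shifted by one.
\item \textbf{Conservativity.} Every universe-free statement which is provable
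  in $\T^+$ is provable in $\T$ (Theorem \ref{thm:main}). Only the statement is
  restricted. Its proof may use all universes, and QIITs at all levels. The
  statement may have any logical complexity, and it may carry any universe-free
  hypotheses, including ones which contradict choice.
\item \textbf{Definability.} Every element of a universe-free type which is
  defined using QIITs can be replaced by one which is defined without them,
  keeping all of its provable universe-free properties (Corollary
  \ref{cor:def}).
\end{enumerate}

Neither theory has a general principle of unique choice for its propositions.
Instances at universe-free types can be assumed as hypotheses, but our model
does not cover the unrestricted principle. We return to this in Section
\ref{sec:conclusion}.

\subsection{Outline of the Paper}

Section \ref{sec:meta} fixes the base theory and the class of statements.
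Section \ref{sec:sig} defines $\T^+$ and shows that it has all QIITs. Section
\ref{sec:sem} interprets the basic type formers in assemblies, and Section
\ref{sec:term} builds initial algebras there. Section \ref{sec:cons} proves
conservativity. Sections \ref{sec:related} and \ref{sec:conclusion} cover
related and further work.

\section{Metatheory}
\label{sec:meta}

As usual, we view the syntax of a type theory as the initial category with
families (CwF) with the relevant structure \cite{cartmell,dybjer}. Thus a
translation is specified by giving a model.

\subsection{Core Theory}

We start from the theory cETT of \cite{kk}. It has Russell-style universes
$\Set_i$, a unit type $\top$, dependent functions $(x:A)\ra B$, dependent pairs
$(x:A)\times B$, and identity types with equality reflection and uniqueness of
proofs. Its subtyping preorder $A\le B$ is generated by $\Set_i\le\Set_j$ for
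$i\le j$, covariance of function types in the codomain, and covariance of pair
types in both components. The subsingleton type $\Subtype\,A\,B$ internalizes
this preorder and has a reflection rule. Quantification over levels is external.

We place $\Subtype\,A\,B$ one universe higher than in \cite{kk}. The results
there are unaffected, since $\Subtype$ is only used in a motive for an induction
principle which is available at all higher levels.

\subsection{Basic Type Formers}

\begin{definition}[Base theory]
The theory $\T$ extends cETT with the following.

\textbf{Inductive types.} At each level there are constants for the empty type
$0$, sums $A+B$ and W-types $\W\,A\,B$. They come with constructors, dependent
eliminators into every universe, and computation equations.

\textbf{Quotients.} For a type $A$ and a family of types $R\,x\,y$ over $A$
there is a type $A/R$, with classes $[x]$, equations $R\,x\,y\ra[x]=[y]$, and a
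dependent eliminator with its computation rule. Like function and pair types,
this former carries no level annotation, and each universe is closed under it.

\textbf{Propositions.} There are constants $\Prop_i:\Set_{i+1}$ and
$\Prf:\Prop_i\ra\Set_i$; we usually leave $\Prf$ implicit. Each $\Prf\,p$ is a
subsingleton, and logically equivalent elements of $\Prop_i$ are equal. Further
constants provide, up to logical equivalence, a lift from $\Prop_i$ to
$\Prop_{i+1}$, and codes in $\Prop_i$ for equality in, and universal
quantification over, a type in $\Set_i$.

\textbf{Inductive predicates.} Take $I:\Set_i$ and a family of rules on $I$,
where the rules, and the premises of each rule, are indexed by types in
$\Set_i$. There is a predicate $I\ra\Prop_i$ which is closed under the rules and
is contained in every closed predicate $I\ra\Prop_k$, for every $k$.

In the \emph{impredicative variant} of $\T$, all $\Prop_i$ are the same type
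$\Prop:\Set_0$, and $\Prf$ takes values in $\Set_0$. Inductive predicates are
then definable. Everything below applies to both variants.
\end{definition}

Rules without premises give disjunction, existential quantification and
dependent conjunction of propositions. We also use the \emph{truncation}
$\tr{A}$, defined as the quotient of $A$ by the total relation.

\begin{lemma}\label{lem:basic}
The type $\tr{A}$ is a subsingleton, and every $f:A\ra B$ with $f\,x=f\,y$ for
all $x,y$ factors through it. If $R:A\ra A\ra\Prop_i$ is an equivalence
relation, then $[x]=[y]$ implies $R\,x\,y$.
\end{lemma}
\begin{proof}
The first part is quotient elimination. For the second, extensionality of
propositions makes $[y]\mapsto R\,x\,y$ a well-defined map $A/R\ra\Prop_i$.
\end{proof}

When we have $\tr{A}$ and say that we \emph{pick} an element of $A$, we are
using this lemma. We only do so when the result is independent of the element,
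for example when proving a proposition.

\subsection{Universe-Free Statements}

\begin{definition}\label{def:statement}
The \emph{universe-free fragment} is the type theory without the universes
$\Set_i$ and $\Prop_i$ whose type formers are $\top$, $0$, sums, functions,
pairs, identity types, W-types, quotients, and the type of proofs of $\exists
x:A.\,\top$. It has their term formers and equations. In the impredicative
variant it also contains $\Prop$, $\Prf$ and the constants for propositions. We
interpret the fragment in $\T$ at level $0$.

A \emph{universe-free statement} is a sequent $\Theta\vdash A$, where $\Theta$
is a list of family variables $X:B\ra\Set_0$ and ordinary variables $z:B$. Each
$B$, and also $A$, must be a type formed in the fragment from the preceding
variables. The statement is \emph{provable} in a theory if $A$ has a term in
context $\Theta$ in that theory.
\end{definition}

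\begin{example}
A theorem about all groups or all metric spaces has the carrier, the structure
and the axioms in $\Theta$. Natural numbers are a W-type, and Cauchy reals are a
quotient of a type of sequences. In the impredicative variant, every sentence of
higher-order arithmetic is universe-free, and so is excluded middle for $\Prop$.
A Tarski universe, closed under type formers up to isomorphism, can be assumed
in $\Theta$ as well.
\end{example}

\section{QIIT Signatures}
\label{sec:sig}

We take as primitive a flat, infinitary version of the partial Horn theories of
Palmgren and Vickers \cite{pv}. These have no type dependencies, which keeps the
later construction short. In this section we derive QIITs from them.

\subsection{Horn Theories}

\begin{definition}[Horn theory]
A \emph{Horn theory} at level $i$ has operation symbols $O:\Set_i$ with arities
$\ar:O\ra\Set_i$. The \emph{flat terms} over a type $V$ are
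\[
  \Flat\,V := V + \big((o:O)\times(\ar\,o\ra V)\big),
\]
and an \emph{equation} $s\simeq t$ over $V$ is a pair of flat terms. The theory
also has a type of axioms $\Ax:\Set_i$. Each $r:\Ax$ has variables $V_r:\Set_i$,
a family of equations $\hyp\,r\,h$ over $V_r$ indexed by a type $H_r:\Set_i$,
and an equation $\con\,r$ over $V_r$.
\end{definition}

\begin{definition}[Models]
A \emph{partial algebra} at level $k\ge i$ consists of $M:\Set_k$, domains
$D_o:(\ar\,o\ra M)\ra\Prop_k$, and values $o_M\,f:M$ for all $f$ satisfying
$D_o$. Under a valuation $f:V\ra M$, a variable $v$ is defined and has value
$f\,v$. The flat term $(o,\alpha)$ is defined when $D_o(f\circ\alpha)$ holds,
and then has value $o_M(f\circ\alpha)$. An equation holds when both sides are
defined and have the same value.

A partial algebra is a \emph{model} if, for each axiom, every valuation which
satisfies all hypotheses satisfies the conclusion. A \emph{homomorphism} is a
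function $g:M\ra N$ such that $D_o\,f$ implies $D_o(g\circ f)$ and
$g(o_M\,f)=o_N(g\circ f)$.
\end{definition}

\begin{definition}[Extended theory]
The theory $\T^+$ extends $\T$ with constants which assign to each Horn theory
at level $i$ an \emph{initial model} at level $i$. This is a model with a unique
homomorphism to each model at each level $k\ge i$.
\end{definition}

An initial model $M$ supports induction for propositions. Indeed, a subset of
$M$ which is closed under the operations is itself a model. By initiality its
inclusion has a section, so the subset is all of $M$.

\subsection{From Horn Theories to QIITs}

\begin{definition}[Explicit signatures]
An \emph{explicit signature} at level $i$ is a finite list of declarations. Each
declaration takes a parameter $p$ from a type in $\Set_i$, and finitely many
families of arguments $x_1,\dots,x_n$. The family $x_l$ is indexed by a type
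$I_l\,p:\Set_i$. Each $x_l\,u$ belongs to a previously declared sort, applied to
a parameter and to terms in $x_1,\dots,x_{l-1}$. A declaration may also assume
families of equations between such terms, indexed by types in $\Set_i$. It
introduces a sort, an operation with a given result sort, or an equation.

Terms are finite expressions. They are either arguments $x_l\,u$, or earlier
operations applied to a parameter and to $\lambda$-abstracted families of terms.
An \emph{algebra} at level $k\ge i$ interprets sorts as families in $\Set_k$ and
operations as functions, and it satisfies the equations. Homomorphisms map sorts
to sorts over their indices, and preserve the operations.
\end{definition}

The next proof is the standard passage from generalized to essentially algebraic
theories \cite{cartmell}, with infinite arities allowed.

\begin{lemma}\label{lem:explicit}
In $\T^+$, each explicit signature at level $i$ has an algebra at level $i$
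which is initial at all levels $k\ge i$. The proof does not use W-types.
\end{lemma}
\begin{proof}
For each sort $S$ and parameter $p$, take unary symbols $\is_{S,p}$ and
$\partial_{S,p,l,u}$, where $u:I_l\,p$. We call the latter \emph{boundaries}.
For each operation $c$ and parameter $p$, take a symbol $c_p$ whose arity is the
sum of the types $I_l\,p$. Say that $y$ \emph{has sort} $S\,p\,\vec x$ if
$\is_{S,p}(y)\simeq y$ and $\partial_{S,p,l,u}(y)\simeq x_l\,u$ for all $l,u$.
Say that arguments of a declaration are \emph{well-formed} if they have the
required sorts and satisfy the assumed equations. We impose these axioms:
\begin{enumerate}
\item If $\is_{S,p}(y)$ or some $\partial_{S,p,l,u}(y)$ is defined, then
  $\is_{S,p}(y)\simeq y$, and all of these boundaries are defined and are
  well-formed arguments of $S\,p$.
\item $c_p(\vec x)$ is defined if and only if $\vec x$ is well-formed, and then
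  it has the declared result sort.
\item Each declared equation holds for well-formed arguments.
\end{enumerate}
These can be made flat. A term has finitely many subexpressions, and the
instances of each are indexed by a type in $\Set_i$. We add a variable for each
instance of a proper subexpression, with a hypothesis equating it to the
corresponding flat term. By induction along the signature, terms are defined on
well-formed arguments, so the added hypotheses do not weaken the axioms. A
family of conclusions becomes a family of axioms.

A model $M$ gives an algebra $\Fib\,M$, in which $S\,p\,\vec x$ is the subset of
elements with that sort. This is functorial. An algebra $N$ gives a model
$\Tot\,N$ on the sum of the total spaces of its sorts. There, $\is_{S,p}$ is the
identity on the part for $S$ and $p$, and boundaries project indices. To compute
$c_p$ on well-formed arguments, we use case analysis and equality reflection to
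view them as arguments of the operation in $N$. Contracting singletons gives
$\Fib(\Tot\,N)\cong N$.

Let $M$ be the initial model. The homomorphism $M\ra\Tot\,N$ yields a
homomorphism $\Fib\,M\ra N$. Taking $N$ to be the terminal algebra also shows
that, for each $y:M$, there is at most one pair $(S,p)$ such that $\is_{S,p}(y)$
is defined.

For uniqueness, take $f,g:\Fib\,M\ra N$. Each sends an element of $M$ which has
a sort to an element of $\Tot\,N$. Consider those $y:M$ on which they agree if
$y$ has a sort. Since $f$ and $g$ preserve boundaries and operations, this
subset is closed under all symbols. So it is all of $M$, and $f=g$.
\end{proof}

In particular, W-types are definable from initial models. Their dependent
eliminator is obtained as usual, by mapping into the total space of the motive.

\begin{theorem}\label{thm:qiit}
In $\T^+$, every QIIT signature at level $j$ in the sense of \cite{kk} has an
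algebra at level $j+1$ which is initial, and supports induction, at all levels
$k\ge j+1$.
\end{theorem}
\begin{proof}
We use two results of \cite{kk}. Theorem 1 there says that an algebra supports
induction if and only if it is initial. Theorem 4 there constructs the required
algebras from a model $\syn_j:\ToS_{j+1,j}$ of the theory of signatures which
supports induction at all levels $k\ge j+1$.

The notion of model in \cite[Definition 1]{kk} is an explicit signature at level
$j+1$. It has four sorts, its parameters are types $A:\Set_j$ and their
elements, and its argument families are indexed by $\top$ or by such an $A$.
Lemma \ref{lem:explicit} and the first cited result therefore give $\syn_j$.
\end{proof}

\section{Semantics}
\label{sec:sem}

\subsection{Overview}

We now build a model of $\T^+$ out of the types and terms of $\T$, over an
arbitrary fixed context of $\T$. From here on, all reasoning takes place in $\T$.

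Elements of a type will have \emph{realizers}, and functions will have to act on
realizers. The realizers of an element of a QIIT will be the trees which
represent it. A function into a QIIT then provides the representatives that an
infinitary constructor needs.

If we did only this, we would change the meaning of ordinary quotients. The
functions $\mathbb{N}\ra A/R$ would be just those which lift to $A$. We
therefore allow a realizer to depend on an unspecified element of an inhabited
type in $\Set_0$. This restores all functions into small quotients. Trees can
record such dependencies, at the cost of living in $\Set_1$. Accordingly, we
interpret level $i$ of $\T^+$ at level $i+1$ of $\T$.

\subsection{Assemblies}

\begin{definition}[Assemblies]
We define $\Asm_i:\Set_{i+2}$ as the iterated $\Sigma$-type with the following
components.
\begin{alignat*}{2}
 & |A|     &&: \Set_{i+1}\\
 & \E_A    &&: |A|\ra\Set_{i+1}\\
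 & \inh_A  &&: (x:|A|)\ra\tr{\E_A\,x}\\
 & \ask_A  &&: (x:|A|)(C:\Set_0)\ra\tr{C}\ra(C\ra\E_A\,x)\ra\E_A\,x
\end{alignat*}
We call $|A|$ the \emph{carrier}, and elements of $\E_A\,x$ \emph{realizers} of
$x$. No equations are imposed on $\ask_A$.
\end{definition}

For a family of assemblies $B$ over $|A|$, the \emph{trackings} of a function
$f:(x:|A|)\ra|B\,x|$ are the elements of
\[
  \Track\,f := (x:|A|)\ra\E_A\,x\ra\E_{B\,x}(f\,x).
\]

A type $X:\Set_{i+1}$ gives an assembly $\nabla X$, with carrier $X$ and $\top$
as the type of realizers of each element. More generally, we call $A$
\emph{bare} if there is a function $(x:|A|)\ra\E_A\,x$. A family is bare if
there is such a function depending on the index. Every function into a bare
family has a tracking.

\subsection{Contexts, Types and Terms}

A context is an assembly $\Gamma$, and a type over it is a function
$A:|\Gamma|\ra\Asm_i$. A term is a function $(\gamma:|\Gamma|)\ra|A\,\gamma|$
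for which a tracking can be defined, and substitutions are defined in the same
way. Trackings play no role in the equality of terms.

Substitution is function composition, which preserves the existence of
trackings. The empty context is $\nabla\top$. Both context extension and pair
types are given by
\[
 |\Sigma\,A\,B| := (x:|A|)\times|B\,x|,\qquad
 \E\,(x,y) := \E_A\,x\times\E_{B\,x}\,y,
\]
with $\inh$ and $\ask$ defined componentwise. The CwF equations hold because
they hold for carriers.

All formers below are defined pointwise in $\gamma:|\Gamma|$, so they commute
with substitution. We omit $\gamma$. For each term former we must give an
element of a carrier which depends only on the elements given as inputs. We must
also compute a realizer of it from realizers of the inputs.

\subsection{Functions, Identity and Sums}

The function type is given by
\[
 |\Pi\,A\,B| := \big(f:(x:|A|)\ra|B\,x|\big)\times\tr{\Track\,f},\qquad
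 \E\,(f,w) := \Track\,f.
\]
Here $\inh$ is the second projection, and $\ask$ is inherited pointwise from
$B$. We write $A\Ra B$ in the non-dependent case, and suppress $w$.

Application is tracked by application. If a term $t$ over the extension of
$\Gamma$ by $A$ has a tracking, then each realizer of $\gamma$ gives a tracking
of $t(\gamma,-)$. Together with $\inh_\Gamma\,\gamma$, this gives both the
abstraction of $t$ and its tracking. The $\beta$ and $\eta$ rules hold since
truncations are subsingletons. Note also:
\begin{equation}\label{eq:bare}
\text{if $B$ is bare, then $\Pi\,A\,B$ is bare and }
|\Pi\,A\,B|\cong\big((x:|A|)\ra|B\,x|\big).
\end{equation}

The identity type is $\nabla(x=y)$. Reflection and uniqueness of proofs are
inherited from $\T$. The unit and empty types are $\nabla\top$ and $\nabla 0$.
The sum of $A$ and $B$ has carrier $|A|+|B|$. Its other components, its
eliminator and the tracking of its eliminator are all defined by cases on the
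element of the carrier.

\subsection{Universes and Cumulativity}

We interpret $\Set_i$ as $\nabla\Asm_i:\Asm_{i+1}$. This is bare, so its terms
are exactly the types at level $i$, as required for Russell-style universes.

We interpret $A\le B$ as the conjunction of $|A|\le|B|$ and $\E_A\,x=\E_B\,x$
for all $x:|A|$. This is a preorder, and it validates subsumption. The rule for
universes holds since $\Asm_i\le\Asm_j$ by covariance. The rule for pairs is
immediate. For functions, a given $f$ has the same type $\Track\,f$ with respect
to both codomains, so the rule follows from covariance in $\T$. Finally,
$\Subtype\,A\,B$ is interpreted as
\[
 \nabla\big((s:\Subtype\,|A|\,|B|)\times((x:|A|)\ra\E_A\,x=\E_B\,x)\big).
\]
The carrier is a subsingleton, and an element of it yields $A\le B$ by
reflection. The equation between types is the reason for our choice of level for
$\Subtype$.

\subsection{Propositions}

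We interpret $\Prop_i$ as $\nabla\Prop_{i+1}$, and $\Prf\,p$ as
$\nabla(\Prf\,p)$. In the impredicative variant, $\Prop$ is $\nabla\Prop$. Each
constant for propositions, including those for inductive predicates, is
interpreted by the same constant at the next level, applied to carriers. By
\eqref{eq:bare}, the axioms for these constants reduce to the same axioms in
$\T$. In particular, a quantifier in a proposition ranges over the carrier of
its domain.

\subsection{Quotients}

For a type $X$, let
\[
  \J\,X := (C:\Set_0)\times\tr{C}\times(C\ra X).
\]
Taking $C=\top$ gives a map $X\ra\J\,X$. There is also an operation
\[
  (C:\Set_0)\ra\tr{C}\ra(C\ra\J\,X)\ra\J\,X .
\]
It sends a family $(C_c,w_c,k_c)$ indexed by $c:C$ to the type $(c:C)\times C_c$
with the map $(c,c')\mapsto k_c\,c'$. To inhabit the truncation, we pick $c$ and
then $c'$.

We interpret the quotient as
\[
 |A/R| := |A|/(\lambda\,x\,y.\,|R\,x\,y|),\qquad
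 \E\,q := \J\big((x:|A|)\times([x]=q)\times\E_A\,x\big).
\]
The operation above provides $\ask$. The map into $\J$ tracks $[-]$, and it
gives $\inh$ by quotient induction.

On carriers, the eliminator with motive $B$ and method $m$ is the eliminator of
$\T$. Call the resulting function $\bar m$. Suppose that we have a tracking of
$m$ and a realizer $(C,w,k)$ of $q$. For each $c:C$, the element $k\,c$ provides
some $x$ with $[x]=q$, and a realizer of $x$. The tracking of $m$ turns this
into a realizer of $m\,x=\bar m\,q$. Applying $\ask_{B\,q}$ to this $C$-indexed
family gives one realizer of $\bar m\,q$, so the eliminator is tracked.

It remains to interpret initial models. W-types then follow from Lemma
\ref{lem:explicit}.

\section{Term Models of Horn Theories}
\label{sec:term}

Fix an element of the carrier of the type of Horn theories at level $i$. Thus
$O$, $\ar\,o$, $\Ax$, $V_r$ and $H_r$ are assemblies in $\Asm_i$. A flat term is
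either some $v:|V|$, realized by a realizer of $v$, or a pair of $o:|O|$ and
$\alpha:|\ar\,o\Ra V|$, realized by a realizer of $o$ and a tracking of
$\alpha$.

A model is an assembly $M$ with predicates $D_o$ on $|\ar\,o\Ra M|$ and values
$o_M\,f$. It satisfies each axiom $r:|\Ax|$ for all valuations in $|V_r\Ra M|$.
A realizer of the model includes a \emph{tracking of the operations}. This
computes a realizer of $o_M\,f$ from a realizer of $o$ and a tracking of $f$.

\subsection{Trees}

\begin{definition}[Trees]
The W-type $\Tree:\Set_{i+1}$ has two kinds of nodes:
\begin{alignat*}{2}
 &\op &&: (o:|O|)\ra\E_O\,o\ra
      \big((x:|\ar\,o|)\ra\E_{\ar\,o}\,x\ra\Tree\big)\ra\Tree\\
 &\query &&: (C:\Set_0)\ra\tr{C}\ra(C\ra\Tree)\ra\Tree
\end{alignat*}
A \emph{raw family} over an assembly $V$ is a function
$\rho:(v:|V|)\ra\E_V\,v\ra\Tree$. It assigns a tree $\rho\langle s,d\rangle$ to
each flat term $s$ with a realizer $d$:
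\begin{align*}
 \rho\langle v,d\rangle &:= \rho\,v\,d,\\
 \rho\langle(o,\alpha),(e,\tau)\rangle &:=
   \op\,o\,e\,\big(\lambda\,x\,d.\,\rho\,(\alpha\,x)\,(\tau\,x\,d)\big).
\end{align*}
\end{definition}

We use two abbreviations for any relation $\approx$ on trees. For raw families,
$\varphi\approx\varphi'$ means $\varphi\,x\,d\approx\varphi'\,x\,d'$ for all
$x$, $d$ and $d'$. For equations, $\rho\Vdash s\simeq t$ means $\rho\langle
s,d\rangle\approx\rho\langle t,d'\rangle$ for all realizers $d$ and $d'$.

\begin{definition}[Equality of trees]
Let $\approx$ be the least symmetric and transitive relation
$\Tree\ra\Tree\ra\Prop_{i+1}$ which is closed under the following rules.
\begin{mathpar}
\inferrule*[right=Query]{\forall c.\ k\,c\approx u}{\query\,C\,w\,k\approx u}

\inferrule*[right=Op]{\op\,o\,e\,\varphi\approx u\\ \varphi\approx\varphi'}
  {\op\,o\,e'\,\varphi'\approx u}

\inferrule*[right=Axiom]{\rho\approx\rho\\ \forall h.\ \rho\Vdash\hyp\,r\,h}
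  {\rho\Vdash\con\,r}
\end{mathpar}
In the last rule, $r:|\Ax|$ and $\rho$ is a raw family over $V_r$.
\end{definition}

After unfolding the abbreviations, rule instances and their premises are indexed
by types in $\Set_{i+1}$. Hence this is an inductive predicate of $\T$. It need
not be reflexive, since operations are partial.

\begin{lemma}[Inversion]\label{lem:inv}
Call $\op\,o\,e\,\varphi$ \emph{good} if $\varphi\approx\varphi$, and call
$t=\query\,C\,w\,k$ \emph{good} if $k\,c\approx t$ for all $c$. If $t\approx u$,
then $t$ and $u$ are good.
\end{lemma}
\begin{proof}
We check that the relation ``$t\approx u$, and both are good'' is closed under
the rules. Symmetry and transitivity are clear.

For \textsc{Query}, we have $k\,c\approx u\approx\query\,C\,w\,k$ for all $c$.
To see that $u$ is good, pick some $c$ and use the premise for it.

For \textsc{Op}, the first premise shows that $u$ is good. The second gives
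$\varphi'\,x\,d\approx\varphi\,x\,d\approx\varphi'\,x\,d'$.

For \textsc{Axiom}, each tree in the conclusion has the form $\rho\langle
s,d\rangle$. If $s$ is a variable, this tree occurs in the first premise, so it
is good. Otherwise it is an $\op$ node whose family is related to itself, since
$\rho\approx\rho$.
\end{proof}

\subsection{The Term Algebra}

\begin{definition}[Term algebra]
We define $Q:\Asm_i$ by
\begin{align*}
 |Q| &:= \big((t:\Tree)\times(t\approx t)\big)/{\approx},\\
 \E_Q\,q &:= (t:\Tree)\times(t\approx t)\times([t]=q).
\end{align*}
By Lemma \ref{lem:basic}, $[t]=[u]$ if and only if $t\approx u$. Quotient
induction gives $\inh_Q$. For $\ask_Q$, suppose that all trees $k\,c$ realize
$q$. Picking some $c_0$, the rule \textsc{Query} gives $\query\,C\,w\,k\approx
k\,c_0$. Hence $\query\,C\,w\,k$ realizes $q$, and we return this tree.

A tracking of $f:|V\Ra Q|$ is a raw family $\varphi$ with $\varphi\approx\varphi$
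and $[\varphi\,x\,d]=f\,x$ for all $x,d$. Any two trackings of $f$ are related
by $\approx$. Conversely, each raw family with $\varphi\approx\varphi$ tracks a
unique $f$, which is defined at $x$ by picking $d$.

For $o:|O|$ and $f:|\ar\,o\Ra Q|$, let $D_o\,f$ state that $\op\,o\,e\,\varphi$
is related to itself for all realizers $e$ of $o$ and all trackings $\varphi$ of
$f$. By \textsc{Op}, if this holds for one pair $(e,\varphi)$, then it holds for
all pairs, and all resulting trees are related. When $D_o\,f$ holds, we may thus
pick $e$ and $\varphi$ and set
\[
  o_Q\,f := [\op\,o\,e\,\varphi].
\]
The operations are tracked by the constructor $\op$.
\end{definition}

This definition does not use any realizer of the Horn theory, as required by
Section \ref{sec:sem}.

\begin{lemma}\label{lem:ismodel}
$Q$ is a model.
\end{lemma}
\begin{proof}
Let $\rho$ track a valuation $f:|V\Ra Q|$, and let $d$ realize a flat term $s$.
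We claim that $s$ is defined under $f$ if and only if $\rho\langle s,d\rangle$
is related to itself, and that its value is then the class of this tree. For
variables this holds because $\rho$ tracks $f$. For $s=(o,\alpha)$ it holds
because the family in $\rho\langle s,d\rangle$ tracks $f\circ\alpha$.

Since we can pick realizers of flat terms, it follows that $s\simeq t$ holds
under $f$ if and only if $\rho\Vdash s\simeq t$. To verify an axiom for $f$, we
pick a tracking $\rho$ and apply \textsc{Axiom}.
\end{proof}

\subsection{Initiality}

\begin{lemma}\label{lem:unique}
There is at most one homomorphism from $Q$ to any model.
\end{lemma}
\begin{proof}
Let $g$ and $g'$ be homomorphisms. We prove by induction on $t$ that $t\approx
t$ implies $g[t]=g'[t]$. By Lemma \ref{lem:inv}, such a tree is good.

If $t=\query\,C\,w\,k$, pick $c$. Then $[t]=[k\,c]$, and the induction
hypothesis applies.

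If $t=\op\,o\,e\,\varphi$, then $\varphi$ tracks some $f$, for which $D_o\,f$
holds and $[t]=o_Q\,f$. For each $x$, pick $d$ and apply the induction
hypothesis to $\varphi\,x\,d$. This gives $g\circ f=g'\circ f$, and therefore
$g[t]=g'[t]$.
\end{proof}

\begin{lemma}\label{lem:exists}
From a model $M$ at any level $n\ge i$, with a tracking $\mu$ of its operations,
we can construct a homomorphism $Q\ra M$ together with a tracking.
\end{lemma}
\begin{proof}
We define a partial evaluation of trees, by recursion into the type
\[
  (p:\Prop_{n+1})\times\big(\Prf\,p\ra(m:|M|)\times\E_M\,m\big).
\]
So each tree is assigned a proposition, saying that it \emph{evaluates}. Under
that proposition it is assigned a \emph{value} and a realizer of this value.

Write $t\sim u$ if both trees evaluate and have the same value; their realizers
may differ. A raw family over $V$ with $\varphi\sim\varphi$ determines a
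function $\varphi^M:|V\Ra M|$. To compute it at $x$, pick $d$ and take the value
of $\varphi\,x\,d$. The realizers assigned to the trees $\varphi\,x\,d$ form a
tracking of $\varphi^M$. The recursive clauses use these notions only for
immediate subtrees:
\begin{itemize}
\item $\op\,o\,e\,\varphi$ evaluates if $\varphi\sim\varphi$ and
  $D_o\,\varphi^M$. Its value is $o_M\,\varphi^M$. Its realizer is computed by
  $\mu$ from $e$ and the tracking of $\varphi^M$.
\item $\query\,C\,w\,k$ evaluates if $k\,c\sim k\,c'$ for all $c,c'$. Its value
  is the common value of the trees $k\,c$, obtained by picking $c$. Its realizer
  is computed by $\ask_M$ from their realizers.
\end{itemize}

The relation $\sim$ is symmetric and transitive. We check that it is closed
under the three rules.

For \textsc{Query}, if $k\,c\sim u$ for all $c$, then $\query\,C\,w\,k$
evaluates. Picking $c$ shows that $u$ evaluates with the same value.

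For \textsc{Op}, the premise $\varphi\sim\varphi'$ gives $\varphi'\sim\varphi'$
and $\varphi^M=\varphi'^M$. So $\op\,o\,e'\,\varphi'$ evaluates with the same
value as $\op\,o\,e\,\varphi$.

For \textsc{Axiom}, the premise $\rho\sim\rho$ gives a valuation $\rho^M$. By
the clause for $\op$, a tree $\rho\langle s,d\rangle$ evaluates if and only if
$s$ is defined under $\rho^M$, and then their values agree. Picking realizers,
we see from the other premises that $\rho^M$ satisfies each $\hyp\,r\,h$. Since
$M$ is a model, $\rho^M$ satisfies $\con\,r$. This is the conclusion of the rule
for $\sim$.

Hence $t\approx u$ implies $t\sim u$, and we can define $g[t]$ as the value of
$t$. A realizer of $q:|Q|$ is a tree in the class $q$, and evaluating it gives a
realizer of $g\,q$. So $g$ is tracked.

Finally, assume $D_o\,f$ in $Q$, and pick $e$ and a tracking $\varphi$ of $f$.
Then $\op\,o\,e\,\varphi$ evaluates and $\varphi^M=g\circ f$. By the clause for
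$\op$, we have $D_o(g\circ f)$ and $g(o_Q\,f)=o_M(g\circ f)$.
\end{proof}

\begin{theorem}[Elimination of QIITs]\label{thm:model}
Over any context of $\T$, assemblies form a model of $\T^+$.
\end{theorem}
\begin{proof}
By Section \ref{sec:sem}, only the constants for initial models remain. We
interpret the initial model as $Q$, using Lemma \ref{lem:ismodel}. Given a model
$M$, we pick a realizer of it and apply Lemma \ref{lem:exists}. By Lemma
\ref{lem:unique}, the resulting homomorphism does not depend on the realizer.
When a realizer of $M$ is given, Lemma \ref{lem:exists} also supplies a tracking
of the homomorphism, so the constant is tracked. Uniqueness is Lemma
\ref{lem:unique}. The proofs of the laws lie in bare assemblies by
\eqref{eq:bare}, so they have realizers.
\end{proof}

We write $\sem{-}$ for the resulting interpretation of $\T^+$.

\section{Conservativity}
\label{sec:cons}

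We now show that $\sem{-}$ preserves universe-free types up to isomorphism.

\subsection{The Comparison Model}

\begin{definition}
A \emph{comparison} consists of a type $A:\Set_0$, a bare assembly
$A^\sharp:\Asm_0$, and a bijection $\theta_A:A\cong|A^\sharp|$ with a given
inverse.

Comparisons are the contexts of a CwF. A type over $\Gamma$ consists of a family
$A:\Gamma\ra\Set_0$, a bare family $A^\sharp:|\Gamma^\sharp|\ra\Asm_0$, and
bijections $A\,\gamma\cong|A^\sharp(\theta_\Gamma\,\gamma)|$. A term is a pair
of sections which correspond under these bijections, and similarly for
substitutions. The second section always has a tracking, by bareness.
\end{definition}

\begin{lemma}\label{lem:compare}
Comparisons form a model of the universe-free fragment. The first projection, to
the standard interpretation in $\Set_0$, and the second projection, to
assemblies, preserve all structure strictly.
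\end{lemma}
\begin{proof}
We apply each former separately to the two components. We must show that the
resulting assembly is bare, and give a bijection which commutes with the term
formers. All constructions are pointwise in the context, so they commute with
substitution.

\emph{Functions.} Use \eqref{eq:bare}, and conjugate by the given bijections.

\emph{Unit, empty, sum, pair and identity types.} The carrier is the same former
applied to carriers. Realizers are trivial or are given componentwise.

\emph{Propositions.} All assemblies involved are of the form $\nabla X$. The two
interpretations of a proposition are logically equivalent, since their
quantifiers and rules range over types in bijection. Hence their types of proofs
are in bijection. In the impredicative variant we take $\theta_{\Prop}$ to be
the identity, and the two interpretations are equal by extensionality.

\emph{Quotients.} The bijections for $A$ and $R$ induce a bijection
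$A/R\cong|A^\sharp/R^\sharp|$ which commutes with $[-]$. For bareness, take
$q:|A^\sharp/R^\sharp|$ and put
\[
  C := (a:A)\times\big([a]=\theta_{A/R}^{-1}\,q\big).
\]
This type is in $\Set_0$, and quotient induction gives $w:\tr{C}$. Each element
$a$ of $C$ gives the representative $\theta_A\,a$ of $q$, which has a realizer
because $A^\sharp$ is bare. This defines a function $k$ such that $(C,w,k)$
realizes $q$.

\emph{W-types.} Let $W^\sharp$ be the W-type of $A^\sharp$ and $B^\sharp$ in the
assembly model. The given bijections make $\nabla(\W\,A\,B)$ an algebra for the
same signature. Initiality gives a homomorphism $g:W^\sharp\ra\nabla(\W\,A\,B)$.

In the other direction, we define by recursion a function
\[
  \W\,A\,B\ra(x:|W^\sharp|)\times\E_{W^\sharp}\,x .
\]
At a node with label $a$, the recursive results give a function
$|B^\sharp(\theta_A\,a)|\ra|W^\sharp|$ together with a tracking. Bareness of
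$A^\sharp$ gives a realizer of $\theta_A\,a$. We apply the constructor of
$W^\sharp$ and its tracking to these data.

The first component of this function is a tracked homomorphism
$\theta:\nabla(\W\,A\,B)\ra W^\sharp$. The composite $g\circ\theta$ is the
identity by induction, and $\theta\circ g$ is the identity by initiality. The
second component now shows that $W^\sharp$ is bare.

For sums, quotients and W-types, the bijections commute with constructors. By
induction in $\T$, they therefore commute with eliminators too. Equations
between terms hold because they hold in both components.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}[Conservativity]\label{thm:main}
Every universe-free statement which is provable in $\T^+$ is provable in $\T$.
This holds for both the predicative and the impredicative variant.
\end{theorem}
\begin{proof}
Let $\Theta\vdash A$ be the statement. We form the assembly model and the
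comparison model over the context $\Theta$ of $\T$. We interpret the variables
of $\Theta$ in the comparison model, in order.

Suppose that the preceding variables have been interpreted. By Lemma
\ref{lem:compare}, the type $B$ in the next declaration is interpreted as a
comparison $(B,B^\sharp,\theta_B)$. We interpret a variable $z:B$ as the pair
$(z,\theta_B\,z)$. We interpret a variable $X:B\ra\Set_0$ as the family $X$, the
bare family $\lambda\,b.\,\nabla(X(\theta_B^{-1}\,b))$, and the identity
bijections.

The second components together form a tracked element $\xi$ of $\sem{\Theta}$.
Since both projections preserve all structure, $A$ is interpreted as a
comparison with first component $A$ and second component $\sem{A}\,\xi$. Thus in
context $\Theta$ we have a bijection
\[
  \theta_A : A\cong|\sem{A}\,\xi| .
\]
If $\Theta\vdash u:A$ in $\T^+$, then Theorem \ref{thm:model} gives
$\sem{u}\,\xi:|\sem{A}\,\xi|$. Hence $\Theta\vdash\theta_A^{-1}(\sem{u}\,\xi):A$
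in $\T$.
\end{proof}

\begin{corollary}[Definability]\label{cor:def}
Let $\Theta\vdash A$ be universe-free and let $\Theta\vdash u:A$ in $\T^+$.
There is a term $\Theta\vdash u':A$ of $\T$ with the following property. For
every universe-free $\Theta,z:A\vdash P$, if $\T^+$ proves $P[u/z]$ then $\T$
proves $P[u'/z]$.
\end{corollary}
\begin{proof}
Let $u'$ be the term constructed above, so that $\theta_A\,u'=\sem{u}\,\xi$. The
comparison for $P$ at $u'$ is a bijection between $P[u'/z]$ and
$|\sem{P[u/z]}\,\xi|$.
\end{proof}

\begin{corollary}
Every set of universe-free axioms which is consistent with $\T$ is consistent
with $\T^+$. In the impredicative variant, $\T$ and $\T^+$ prove the same
sentences of higher-order arithmetic. This remains true if excluded middle for
$\Prop$ is added to both.
\end{corollary}
\begin{proof}
A proof uses finitely many axioms. Put these in $\Theta$ and apply Theorem
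\ref{thm:main}.
\end{proof}

For example, QIITs yield no instance of countable or dependent choice at
universe-free types which was not already provable.

\emph{Remark.} There is no conflict with the counterexample of \cite{blass,ls}.
The carrier $|Q|$ need not be an algebra in $\T$, because its operations are
only defined on families which have a tracking. The existence of an initial
algebra is not a universe-free statement, since it quantifies existentially over
a universe. Conservativity for that statement would amount to a construction of
the algebra.

\section{Related Work}
\label{sec:related}

Our starting point is the work of Kov\'acs and Kaposi \cite{kk}, which is
developed further in \cite{thesis}. We use their equivalence of initiality and
induction, and their term model construction, in Theorem \ref{thm:qiit}. The
proofs of Theorems \ref{thm:model} and \ref{thm:main} do not depend on these
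results.

Fiore, Pitts and Steenkamp \cite{fps} construct initial algebras for indexed
infinitary equational theories in the type theory of toposes. They assume the
weak choice principle WISC, and obtain the algebras in the ambient theory. We
assume no choice and also cover induction-induction and recursive equations, but
we obtain the algebras in a model. Our $\query$ nodes play a role similar to the
covers which WISC provides in their construction.

The closest earlier models are setoid models \cite{hofmann,altenkirch}. Kaposi
and Xie \cite{kx20,kx21} show that the setoid model supports a theory of QIIT
signatures. The idea that choice becomes unnecessary when functions act on
representatives comes from this line of work. In a plain setoid model, however,
every sequence in a quotient lifts to a sequence of representatives. Such a
model changes the meaning of statements about quotients, and so does not give
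Theorem \ref{thm:main}. Without $\ask$, our assemblies are a form of quotient
completion. Maietti, Pasquali and Rosolini \cite{mpr} study such completions and
their relation to quasitoposes.

The $\ask$ operation expresses a sheaf condition for covers by small inhabited
types. Passing to sheaves in order to add axioms conservatively is a known
method; see for instance Awodey, Butz, Simpson and Streicher \cite{abss}. The
reading of sheaf conditions as oracles is developed by Kihara \cite{kihara},
Swan \cite{swan}, and Ahman and Bauer \cite{ab}, who also use trees of oracle
queries. Interpreting types as types equipped with an algebraic operation is the
method of P\'edrot and Tabareau \cite{pt}. What we add is the combination of
these ideas into one model, which has all QIITs and leaves universe-free types
unchanged.

\section{Conclusions and Further Work}
\label{sec:conclusion}

Large and infinitary QIITs can be translated away into W-types, quotients and
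inductive predicates, and the translation preserves every universe-free
statement. In the theories considered here, QIITs may therefore be used freely
in proofs of such statements, without any commitment to choice.

We have not proved conservativity over the type theory of toposes. That theory
has unique choice at every type: from a proof in $\Prop$ that a type has exactly
one element, we obtain the element. To track this principle at $Q$, we would
have to compute a tree from a proposition describing its class, and our oracle
only answers queries about types in $\Set_0$. For the same reason, we only get
effectiveness of quotients for $\Prop$-valued relations. We do not know whether
QIITs are conservative in the presence of both an impredicative $\Prop$ and
unrestricted unique choice.

With regard to implementation, our model relies on equality reflection. It would
be useful to have an intensional version, for example in observational type
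theory, in which the eliminators of QIITs compute definitionally.

\end{document}
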